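# The equivariant generating hypothesis for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the equivariant generating hypothesis for every nontrivial compact Lie group $G$. There are ghost endomorphisms of finite free $G$-spectra with arbitrarily long nonzero powers, even when all representation-graded homotopy groups at all closed subgroups are tested. Rationally we determine the extent of the failure exactly: the longest nonzero composite of such ghosts has length equal to the rank of $G$.

## 1. Introduction

Let $G$ be a compact Lie group. Subgroups are closed, $G$-spectra are genuine, and *finite* means compact. A *finite free* $G$-spectrum is an object of the thick subcategory generated by $G_+$.

Bohmann's equivariant generating hypothesis [B] asserts that a map of finite $G$-spectra is null if it induces zero on $\pi_*^H$ for every $H\le G$. For the trivial group this is Freyd's conjecture [F]. We use two stronger vanishing conditions.

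**Definition.** A map $f$ of $G$-spectra is a *ghost* if $\pi_*^H(S^V\wedge f)=0$ for all $H\le G$ and all $V\in RO(H)$. It is a *strong ghost* if all the maps of spectra $(S^V\wedge f)^H$ are nullhomotopic.

A nonzero ghost between finite $G$-spectra is in particular a counterexample to Bohmann's hypothesis.

### Previous results

- For finite $G$, the hypothesis holds rationally (Greenlees–May [GM1, Appendix A]).
- Bohmann [B] proved that for finite $G$ faithfulness implies fullness. She disproved the rational hypothesis for $G=S^1$, and suggested that it fails for every infinite compact Lie group.
- Ma, Shi, Xu and Zhang [MSXZ] disproved the integral hypothesis for every nontrivial **finite** group. They constructed strong ghosts with arbitrarily long nonzero powers, and non-equivalent finite $G$-spectra with isomorphic homotopy modules.
- For tori, and for toral spectra over general groups, Greenlees [G1, G2] constructed rational Adams spectral sequences with $\operatorname{rank}G+1$ rows.

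### New results

**Theorem A.** *Let $G$ be a compact Lie group containing an element of prime order $p$. (If $\dim G>0$, every prime qualifies.) For every $n\geq1$ there are a finite free $G$-spectrum $X$ with $p^2\cdot\mathrm{id}_X=0$ and a strong ghost $f:X\to X$ with $f^n\ne0$.*

Thus the hypothesis fails integrally for every nontrivial compact Lie group, and it fails at every prime when $\dim G>0$. If $G$ has no element of order $p$, then $G$ is finite of order prime to $p$, and the $p$-local hypothesis is equivalent to Freyd's (see [MSXZ, §1]). So Theorem A settles every case except those known to be equivalent to the nonequivariant conjecture, about which we claim nothing.

**Theorem B.** *Let $G$ be a compact Lie group of rank $r$.*

1. *Every composite of $r+1$ ghosts between finite rational $G$-spectra is zero.*
2. *If $r\geq1$, there are a finite free rational $G$-spectrum $X$ and a ghost $f:X\to X$ with $f^r\neq0$.*

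In particular, Bohmann's hypothesis holds rationally if and only if $G$ is finite, as she suggested. Part (1) concerns ghosts as defined above; we do not assert this bound for maps that vanish only on integer-graded homotopy. Its proof does not use an algebraic model for all rational $G$-spectra.

The *homotopy module* of $X$ is the restriction of $[-,X]^G_*$ to the full subcategory on the objects $G_+\wedge_HS^V$.

**Corollary C.** *For every nontrivial compact Lie group there are non-equivalent finite $G$-spectra with isomorphic homotopy modules. Hence neither the homotopy module functor nor its integer-graded version is full. The same holds rationally if $\operatorname{rank}G\ge2$.*

### Method

The long ghosts in [MSXZ] are powers of $(p-[C_p/e])(1-g)$, where $g$ generates $C_p$. This operation becomes null after induction to any connected group, because $g$ then lies in a torus. We construct different ghosts for cyclic groups, whose composites remain nonzero modulo $p$ after multiplication by Euler classes. These two properties force some long composite to survive induction. As in [MSXZ], nonvanishing is detected on a classifying space by the Segal conjecture. The deduction of Corollary C from a double ghost also follows their idea.

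Sections 2–3 prove Theorem A. Sections 4–6 are independent of them and prove Theorem B.

### Conventions

We use the standard facts on change of groups and isotropy separation from [LMS]. We write $\mathbb S$ for the sphere spectrum, $D$ for duality and $\Phi^K$ for geometric fixed points. The Euler class of a representation $U$ is $a_U:S^0\to S^U$, and it is null if $U$ has a nonzero fixed vector. For $f:X\to Y$ we view $a_U\wedge f$ either as a map $X\to S^U\wedge Y$ or as a map $S^{-U}\wedge X\to Y$.

Ghosts and strong ghosts form ideals, closed under smashing with virtual representation spheres. Strong ghosts are also closed under smashing with $\mathbb S/p$. A chain of (strong) ghosts $X_0\to\dots\to X_n$ with nonzero composite gives a (strong) ghost endomorphism of $\bigvee X_i$ with nonzero $n$th power. So it suffices to construct chains.

We use Carlsson's theorem in the following form.

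**Segal conjecture** [C]. *For a finite $p$-group $\Pi$ and a finite $\Pi$-spectrum $Z$, the map*
$$[Z,\mathbb S/p]^\Pi\to[E\Pi_+\wedge Z,\mathbb S/p]^\Pi=[Z_{h\Pi},\mathbb S/p]$$
*is bijective.*

A nonzero element of the target is nonzero on some finite skeleton, because the Milnor $\lim^1$ term of a tower of finite groups vanishes.

## 2. Long ghosts for cyclic groups

Let $C$ be a cyclic group of order $q=p^k>1$. We identify free $C$-spectra with modules over the commutative ring spectrum $\mathbb S[C]$. For such spectra, fixed points agree with homotopy orbits by the Adams isomorphism.

Write $\otimes$ for the tensor product over $\mathbb S[C]$, with unit $C_+$. The symbol $\wedge$ denotes the smash product with diagonal action. If $\delta:C\times C\to C$ is $\delta(x,y)=x-y$, then
$$L\otimes Y=(\delta^*L\wedge \mathrm{pr}_2^*Y)_{h(0\times C)}.$$

Let $B_s$ be the unit sphere in the sum of $s$ copies of a faithful complex character of $C$, so that $\bigcup_s B_s=EC$. Fix an orbit $C\subset B_1$. Define a finite free $C$-spectrum $I_s$ by the cofiber sequence
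$$I_s\xrightarrow{\ \iota\ }C_+\longrightarrow (B_s)_+ .$$

The first lemma is a form of James periodicity.

**Lemma 2.1.** *For each $s$ there is a representation $\Lambda$ with $\Lambda^C=0$ such that, for every free $C$-spectrum $Y$, the map*
$$a_\Lambda\wedge(\iota\otimes Y):S^{-\Lambda}\wedge(I_s\otimes Y)\to Y$$
*is a strong ghost.*

*Proof.* Put $B=B_s$. For each character $\chi$ of $C$, the associated line bundle on the finite complex $B/C$ has torsion Chern class. Its reduced $K$-theory class is therefore torsion. Choose $e\ge1$ such that the $e$-fold sum of each of these line bundles is trivial.

Since $\mathrm{pr}_1^*\chi$ is the product of $\delta^*\chi$ and $\mathrm{pr}_2^*\chi$, the representations $e\,\mathrm{pr}_1^*\chi$ and $e\,\mathrm{pr}_2^*\chi$ define isomorphic $(C\times C)$-vector bundles over $\delta^*B$. Let $V$ be a virtual complex representation, and let $A$ be $C$ or $B$. We obtain equivalences, compatible with the inclusion $C\subset B$,
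$$
\begin{aligned}
(S^{eV}\wedge(A_+\otimes Y))_{hC}
&\simeq(\mathrm{pr}_1^*S^{eV}\wedge\delta^*A_+\wedge\mathrm{pr}_2^*Y)_{h(C\times C)}\\
&\simeq(\delta^*A_+\wedge\mathrm{pr}_2^*(S^{eV}\wedge Y))_{h(C\times C)}\\
&\simeq (A/C)_+\wedge(S^{eV}\wedge Y)_{hC}.
\end{aligned}
$$
The inclusion $C\subset B$ becomes the inclusion of a point in $B/C$, so it induces a split monomorphism. Hence
$$(S^{V_0}\wedge(\iota\otimes Y))_{hC}=0\qquad\text{for all }V_0\in\mathbb Z+2e\,RO(C).\tag{2.1}$$

Let $\Lambda$ be $2e$ times the reduced real regular representation. Every proper subgroup fixes a nonzero vector of $\Lambda$, so $a_\Lambda$ is null on proper subgroups. It remains to test $C$ itself.

Every $V\in RO(C)$ can be written $V_0+V'$, with $V_0$ as in (2.1) and $V'$ a subrepresentation of $\Lambda$. The map $S^V\wedge a_\Lambda\wedge(\iota\otimes Y)$ then factors as
$$S^{V-\Lambda}\wedge(I_s\otimes Y)\to S^{V_0}\wedge(I_s\otimes Y)\to S^{V_0}\wedge Y\to S^V\wedge Y.$$
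The middle map is null on homotopy orbits by (2.1). ∎

Let $P$ be cyclic of order $pq$, and let $\pi:P\to C$ be a surjection. Its kernel $N$ has order $p$. We let $P$ act on $\mathbb S[C]$-modules through $\pi$.

**Lemma 2.2.** *For each $n\geq1$ there are an integer $s$, a finite spectrum $F$, and maps $u$ and $\tau$ such that the composite*
$$\varphi:\ F\xrightarrow{u}(I_s^{\otimes n})_{hP}\xrightarrow{\iota^{\otimes n}}(C_+)_{hP}\xrightarrow{\tau}\mathbb S\to\mathbb S/p$$
*is nonzero.*

*Proof.* Consider the finite $p$-group
$$\Pi=\{(c_1,\dots,c_n,x)\in C^n\times P:\ c_1+\dots+c_n=\pi(x)\}.$$
Let $I$ be the fiber of the map of genuine $C$-spectra $C_+\to S^0$. Let $I^{(i)}$ be its inflation to $\Pi$ along the $i$th coordinate, and put $J=I^{(1)}\wedge\dots\wedge I^{(n)}$. There is a canonical map $J\to C^n_+$.

The dual $DJ$ is the total cofiber of the cube of spectra $D(C^A_+)$, for $A\subset\{1,\dots,n\}$. These spectra are connective, since finite $\Pi$-sets are self-dual. Therefore
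$$[J,\mathbb S]^\Pi=\operatorname{coker}\Big(\bigoplus_{i=1}^n\big[C_+^{\{1,\dots,n\}\setminus\{i\}},\mathbb S\big]^\Pi\to[C^n_+,\mathbb S]^\Pi\Big).$$
All the $\Pi$-sets here are transitive. The stabilizer of $C^n$ is $N$. When one coordinate is omitted, the stabilizer is a copy of $P$ containing $N$. Thus $[J,\mathbb S]^\Pi$ is the cokernel of the restriction map of Burnside rings $A(P)\to A(N)$.

Counting free orbits modulo $p$ gives an additive map $A(N)\to\mathbb Z/p$. It vanishes on restrictions from $P$: the set $P/1$ has $q$ free $N$-orbits, and $N$ acts trivially on every other $P$-orbit. It takes the value $1$ on $[N/1]$.

Let $\tilde\tau:C^n_+\to\mathbb S$ be the $\Pi$-map corresponding to $[N/1]$. We have shown that $J\to C^n_+\xrightarrow{\tilde\tau}\mathbb S$ is not divisible by $p$. By the Segal conjecture, the induced map
$$J_{h\Pi}\to(C^n_+)_{h\Pi}\xrightarrow{\tau}\mathbb S\to\mathbb S/p$$
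is nonzero. It is therefore nonzero on some finite spectrum $F\to J_{h\Pi}$.

The kernel of $\Pi\to P$ is the kernel of the sum map $C^n\to C$. Taking homotopy orbits in two stages identifies $J_{h\Pi}\to(C^n_+)_{h\Pi}$ with $(I^{\otimes n})_{hP}\to(C_+)_{hP}$. As an $\mathbb S[C]$-module, $I=\operatorname{colim}_sI_s$. So the map from $F$ lifts to $(I_s^{\otimes n})_{hP}$ for some $s$. ∎

**Proposition 2.3.** *Let $n\ge1$, and let $U$ be a representation with $U^C=0$. There is a composite $f$ of $n$ strong ghosts between finite free $C$-spectra such that*
$$a_U\wedge f\wedge\mathbb S/p\ne0.$$

*Proof.* Choose $s,F,u,\tau$ by Lemma 2.2, and then $\Lambda$ by Lemma 2.1. For a free $C$-spectrum $Y$, put
$$X_i=S^{-i\Lambda}\wedge(I_s^{\otimes i}\otimes Y).$$
Lemma 2.1 gives strong ghosts $X_n\to\dots\to X_0=Y$. Let $f_Y$ be their composite, and put $U'=U\oplus n\Lambda$. Then $a_U\wedge f_Y$ is the map
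$$\psi_Y=a_{U'}\wedge(\iota^{\otimes n}\otimes Y):S^{-U'}\wedge(I_s^{\otimes n}\otimes Y)\to Y.$$

First take $Y_\infty=\mathbb S[C]\otimes_{\mathbb S[P]}\mathbb S$. For any $\mathbb S[C]$-module $L$ we have
$$L\otimes Y_\infty=L\otimes_{\mathbb S[P]}\mathbb S .$$
The commutative ring $\mathbb S[P]$ acts on this module through its augmentation. So the restriction of $L\otimes Y_\infty$ to $P$ is $L_{hP}$ with *trivial* action, naturally in $L$.

We may therefore regard $u$ and $\tau$ as maps of $\mathbb S[P]$-modules
$$F\to I_s^{\otimes n}\otimes Y_\infty,\qquad Y_\infty\to\mathbb S,$$
where $F$ and $\mathbb S$ have trivial action. Composing them with $\psi_{Y_\infty}$ and reducing modulo $p$ gives
$$a_{U'}\wedge\varphi:S^{-U'}\wedge F\to\mathbb S/p.$$
This underlies a map of finite genuine $P$-spectra. Since $(U')^P=0$, applying $\Phi^P$ to that map gives $\varphi\neq0$. By the Segal conjecture, $a_{U'}\wedge\varphi$ is nonzero as a map of $\mathbb S[P]$-modules. It stays nonzero on some compact $\mathbb S[P]$-module $F'\to S^{-U'}\wedge F$.

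Write $Y_\infty$ as a filtered colimit of finite free $C$-spectra $Y$. The map $F'\to S^{-U'}\wedge(I_s^{\otimes n}\otimes Y_\infty)$ lifts to some stage $Y$. For this $Y$, the composite of $\psi_Y$ with $Y\to Y_\infty\to\mathbb S\to\mathbb S/p$ is nonzero. The latter map factors through $Y\to Y\wedge\mathbb S/p$. Hence $\psi_Y\wedge\mathbb S/p\ne0$. ∎

## 3. Induction, and the proof of Theorem A

**Lemma 3.1.** *Let $C\le G$ be finite and let $d=\dim G$. If $f$ is a composite of $d+1$ strong ghosts of $C$-spectra, then $G_+\wedge_Cf$ is a strong ghost.*

*Proof.* Fix $H\le G$ and $V\in RO(H)$. The Wirthmüller isomorphism gives a natural equivalence
$$(S^V\wedge (G_+\wedge_CX))^H\simeq F(G_+\wedge_HS^{-V},\,S^{\mathfrak g}\wedge X)^C .$$
As a $C$-spectrum, $G_+\wedge_HS^{-V}$ is the Thom spectrum of a virtual bundle over $G/H$. This manifold has a finite $C$-CW structure of dimension at most $d$ [I]. The displayed functor of $X$ therefore has a natural filtration with $d+1$ layers. Each layer is a finite sum of functors $X\mapsto(S^{V'}\wedge X)^{C'}$ with $C'\le C$ and $V'\in RO(C')$. So each layer sends strong ghosts to null maps.

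Now use the usual ghost lemma. If $E'\to E\to E''$ is a cofiber sequence of functors with $E''(f_1)=0$ and $E'(f_2)=0$, then $E(f_1)$ lifts to $E'$, and so $E(f_2f_1)=0$. Induction on the number of layers finishes the proof. ∎

Suppose now that $\dim G>0$, and let $T$ be a maximal torus. Elements of $p$-power order are dense in $T$. Choose a nonidentity one on which no root is trivial, and let $C$ be the subgroup it generates. The $T$-representation $U=\mathfrak g/\mathfrak t$ then satisfies $U^C=0$.

Extend a faithful character of $C$ to a character $\chi$ of $T$. Let $g\in C$ be the generator with $\chi(g)=e^{2\pi i/q}$, where $q=|C|$.

The element $g$ acts naturally on every $\mathbb S[C]$-module, so the homotopy category of free $C$-spectra is $\mathbb Z[C]$-linear. Its action on $S^U$ is equivariantly homotopic to the identity, by a path in $T$. Hence the functor $S^U\wedge-$ is $\mathbb Z[C]$-linear.

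**Lemma 3.2.** *Let $f:X\to Y$ be a map of free $C$-spectra with $G_+\wedge_Cf=0$. Then $a_U\wedge f$ is divisible by $1-g$.*

*Proof.* By adjunction, the composite of $f$ with the unit $Y\to G_+\wedge_CY$ is null as a $C$-map.

Identify $U$ with an invariant complement of $\mathfrak t$ in $\mathfrak g$. Near $0\times T$, the map $(v,t)\mapsto\exp(v)t$ is a tubular neighborhood of $T$ in $G$. It is equivariant for left and right translation by $C$, where the left copy of $C$ acts on $U$ by the adjoint action and the right copy acts trivially on $U$. Collapsing onto this neighborhood and applying $\chi$ gives
$$G_+\to S^U\wedge T_+\to S^U\wedge S(\chi)_+ ,$$
where $S(\chi)$ is the unit circle of $\chi$.

We obtain a $C$-map $G_+\wedge_CY\to S^U\wedge(S(\chi)_+\otimes Y)$. Its composite with the unit is $a_U\wedge j$, where $j$ is induced by the orbit $C\subset S(\chi)$. Thus $(S^U\wedge j)\circ(a_U\wedge f)=0$.

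The cell structure of the circle gives a cofiber sequence
$$Y\xrightarrow{1-g}Y\xrightarrow{j}S(\chi)_+\otimes Y.$$
Smashing it with $S^U$ proves the claim. ∎

*Proof of Theorem A.* Suppose that $d=\dim G>0$, and keep the notation above. Apply Proposition 2.3 with the representation $2qU$ and the length $2q\,n(d+1)$. Write the resulting composite as $f=f_{2q}\cdots f_1$, where each $f_j$ is a composite of $n(d+1)$ strong ghosts. We have
$$a_{2qU}\wedge f\wedge\mathbb S/p\ne0.\tag{3.1}$$

Suppose that $G_+\wedge_C(f_j\wedge\mathbb S/p)=0$ for every $j$. By Lemma 3.2, each $a_U\wedge f_j\wedge\mathbb S/p$ is divisible by $1-g$. The map (3.1) is then divisible by $(1-g)^{2q}$. Since $(1-g)^q\in p\,\mathbb Z[C]$, it is divisible by $p^2$. But $p^2$ annihilates the identity of $\mathbb S/p$, which contradicts (3.1).

So some $G_+\wedge_C(f_j\wedge\mathbb S/p)$ is nonzero. By Lemma 3.1 it is a composite of $n$ strong ghosts between finite free $G$-spectra annihilated by $p^2$.

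If $G$ is finite, take $C\le G$ of order $p$ and apply Proposition 2.3 with $U=0$. Smash with $\mathbb S/p$ and induce to $G$. Induction preserves strong ghosts by Lemma 3.1. It is faithful because $X$ is a natural summand of the restriction of $G_+\wedge_CX$. ∎

## 4. Rational preliminaries

In Sections 4–6 all spectra and cohomology groups are rational. For a connected compact Lie group $W$, put
$$b=F(EW_+,\mathbb S),\qquad A_W=b^W,\qquad R_W=\pi_*A_W=H^{-*}(BW).$$
The ring $R_W$ is polynomial on $\operatorname{rank}W$ generators of even degree. Let $\mathfrak m$ be its augmentation ideal, and let $\Gamma$ denote the $\mathfrak m$-power torsion submodule. For a $W$-spectrum $Z$, put
$$M_W(Z)=(b\wedge Z)^W,\qquad h_W(Z)=\pi_*M_W(Z).$$
Then $M_W(Z)$ is an $A_W$-module, and $h_W$ is a homology theory with values in graded $R_W$-modules. For finite $Z$ we have $h_W(Z)=H_W^{-*}(DZ)$, the Borel cohomology of the dual.

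Since $BW$ is simply connected, a Postnikov filtration shows that for finite $Z$ the $b$-module $b\wedge Z$ lies in the thick subcategory generated by $b$. We use the following standard facts.

**(R1)** For $X$ finite, $[X,b\wedge Z]^W\cong[M_WX,M_WZ]_{A_W}$. The functor $M_W$ is an equivalence from finite free $W$-spectra to $A_W$-modules with finite-dimensional total homotopy (compare [GS]). It sends $W_+$ to a suspension of $\mathbb Q$.

**(R2)** There are natural Thom isomorphisms $h_W(S^V\wedge Z)\cong\Sigma^{\dim V}h_W(Z)$. Under them, $a_V$ is multiplication by the cohomological Euler class.

**(R3)** For a homomorphism $\rho:W'\to W$ of connected groups, $M_{W'}(\rho^*Z)\simeq A_{W'}\otimes_{A_W}M_W(Z)$. If $\rho$ is surjective or is the inclusion of a maximal torus, then $R_{W'}$ is free over $R_W$, and
$$h_{W'}(\rho^*Z)\cong R_{W'}\otimes_{R_W}h_W(Z).$$

Fact (R3) holds for finite $Z$ by the thick subcategory observation, and for all $Z$ by passage to filtered colimits.

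**Lemma 4.1.** *Suppose that $\operatorname{Ext}^i_{R_W}(\mathbb Q,h_WZ)=0$ for all $i>0$. For finite $X$, composing with $EW_+\wedge Z\to Z$ and applying $h_W$ gives an isomorphism*
$$[X,EW_+\wedge Z]^W\cong\operatorname{Hom}_{R_W}(h_WX,\Gamma h_WZ).$$

*Proof.* By hypothesis, shifts of the injective hull of $\mathbb Q$ occur only in the initial term of a minimal graded injective resolution of $h_WZ$. Hence $\Gamma h_WZ$ is injective, and $H^i_{\mathfrak m}(h_WZ)=0$ for $i>0$.

The module $M_W(EW_+\wedge Z)$ is built from $M_W(W_+)$. By (R1), there are no nonzero graded maps from $M_W(W_+)$ to $M_W(\widetilde EW\wedge Z)$. So $M_W(EW_+\wedge Z)$ is the derived $\mathfrak m$-torsion of $M_W(Z)$.

The local cohomology spectral sequence $H^*_{\mathfrak m}(h_WZ)\Rightarrow h_W(EW_+\wedge Z)$ [GM2] collapses. It identifies the abutment with the injective submodule $\Gamma h_WZ\subset h_WZ$. Now apply (R1) and the universal coefficient spectral sequence, using $EW_+\simeq b\wedge EW_+$. ∎

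The lemma applies in particular to wedges of suspensions of $EW_+$, because $h_W(EW_+)$ is a shift of $H_*(BW)$, the injective hull of $\mathbb Q$.

## 5. The rational lower bound

We prove Theorem B(2). The idea is to work near a sufficiently generic point, as in Rouquier's lower bounds for dimensions of derived categories [R].

Induction from the identity component is faithful and preserves ghosts, by the double coset formula. So assume that $G$ is connected, with maximal torus $T$ and rank $r\ge1$. Write $R=R_G$ and $A=A_G$.

**Lemma 5.1.** *There is a homogeneous regular sequence $z_1,\dots,z_{r-1},\ell$ in $\mathfrak m\subset R$ such that, for every proper subtorus $T'\subset T$, the image of $\ell$ in $R_{T'}$ lies in $(z_1,\dots,z_{r-1})R_{T'}$.*

*Proof.* Choose powers $y_1,\dots,y_r$ of the polynomial generators of $R$, all of the same degree. The space of forms of degree $k$ in the $y_i$ has dimension of order $k^{r-1}$. For $T'$ proper, it maps to a homogeneous part of $R_{T'}$ of dimension $O(k^{r-2})$, uniformly in $T'$. So there is a single $k\geq1$ such that for each proper $T'$ some nonzero form $F_{T'}\in\mathbb Q[y_1,\dots,y_r]$ of degree $k$ maps to zero in $R_{T'}$.

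Choose distinct primes $n_1,\dots,n_{r-1}>k$, and put
$$z_i=y_i^{n_i}-2y_r^{n_i}.$$
Every nonzero common complex zero of the $z_i$ is a multiple of a point $(\alpha_1,\dots,\alpha_{r-1},1)$ with $\alpha_i^{n_i}=2$. The field $\mathbb Q(\alpha_1,\dots,\alpha_{r-1})$ has degree $\prod n_i$. So the monomials $\prod\alpha_i^{e_i}$ with $0\le e_i<n_i$ are linearly independent over $\mathbb Q$, and $F_{T'}$ does not vanish at this point.

Thus $z_1,\dots,z_{r-1},F_{T'}$ is a regular sequence in $\mathbb Q[y_1,\dots,y_r]$. By its Hilbert series, the quotient vanishes in polynomial degree $m=k+\sum n_i$. So $\ell=y_r^m$ lies in $(z_1,\dots,z_{r-1},F_{T'})$ for every $T'$, which gives the required property. Finally, $z_1,\dots,z_{r-1},\ell$ is a homogeneous system of parameters of $R$, and hence is regular. ∎

Put $z_r=\ell^{r+1}$ and
$$M=A/z_1\otimes_A\dots\otimes_AA/z_r.$$
Then $\pi_*M=R/(z_1,\dots,z_r)$ is finite-dimensional and concentrated in even degrees, and $\ell^r\ne0$ in it. By (R1), $M=M_G(X)$ for a finite free $G$-spectrum $X$, and we may identify self-maps of $M$ and of $X$.

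Multiplication by $z_i$ is null on $A/z_i$, since it vanishes on the first cell and $\pi_{\mathrm{odd}}(A/z_i)=0$. So it is null on $M$. Let $\xi_i$ be the self-map of $M$, of odd degree, induced by the Bockstein
$$A/z_i\to\Sigma^{|z_i|+1}A\to\Sigma^{|z_i|+1}A/z_i.$$
Put $f_i=\ell\,\xi_i$ for $1\le i\le r$.

*Each $f_i$ is a ghost.* Let $H\le G$ and $V\in RO(H)$. After conjugation, a maximal torus $T'$ of $H$ lies in $T$. Since $X$ is finite free, the fixed points of $S^V\wedge X$ are its homotopy fixed points. Restricting to the identity component of $H$ and using (R2) and (R3), we embed $\pi_*^H(S^V\wedge X)$ naturally in a shift of $h_{T'}(X)$.

If $T'=T$, then $h_T(X)=R_T\otimes_R\pi_*M$ is even, so the odd-degree map $f_i$ acts by zero. If $T'\ne T$, then $z_1,\dots,z_{r-1}$ act by zero on the $R_{T'}$-module $h_{T'}(X)=\pi_*(A_{T'}\otimes_AM)$. By Lemma 5.1 so does $\ell$, and hence so does $f_i$.

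*The composite is nonzero.* Up to sign, $f_1\cdots f_r$ is the tensor product of the collapse maps $A/z_i\to\Sigma^{|z_i|+1}A$, followed by the class $\ell^r\in\pi_*M$. Each $z_i$ is null on $M$, so precomposition with each collapse map is injective on maps into $M$. Since $\ell^r\neq0$, we get $f_1\cdots f_r\ne0$. This proves Theorem B(2). ∎

## 6. The rational upper bound

For $K\le G$, let $W_K$ be the identity component of $N_G(K)/K$, and put
$$h^K(Z)=h_{W_K}(\Phi^KZ).$$
Call a map *invisible* if every $h^K$ sends it to zero. Call a $G$-spectrum $Y$ *good* if
$$\operatorname{Ext}^i_{R_{W_K}}(\mathbb Q,h^KY)=0\qquad\text{for all }K\le G\text{ and }i>0.$$
Good spectra will play the role of the injective objects in the Adams resolutions of [G1, G2].

For a normal subgroup $K$ of a group $N$, write $E_K=\operatorname{colim}_{U^K=0}S^U$, where $U$ runs over representations of $N$. Recall from [LMS, II.9] that
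$$\Phi^KZ=(E_K\wedge Z)^K,\qquad E_K\wedge Z\simeq E_K\wedge\operatorname{inf}\Phi^KZ,$$
$$[Z,E_K\wedge\operatorname{inf}Z']^N\cong[\Phi^KZ,Z']^{N/K},$$
where $\operatorname{inf}$ denotes inflation.

**Lemma 6.1.** *If $f$ is a ghost between finite $G$-spectra, then $Df$ is invisible.*

*Proof.* Fix $K$, put $W=W_K$, and let $N\subset N_G(K)$ be the preimage of $W$. For $V\in RO(W)$,
$$\pi_*^W(S^V\wedge\Phi^KX)=\operatorname{colim}_{U^K=0}\pi_*^N(S^{V+U}\wedge X).$$
So $\Phi^Kf$ vanishes on $RO(W)$-graded homotopy.

Let $V$ be a faithful complex representation of $W$, of real dimension $v$. For a finite $W$-spectrum $Z$, put $Z_m=S^{m(v-V)}\wedge Z$. There is a constant $c$ such that $\Phi^LZ_m$ is $(2m+c)$-connective for every nontrivial $L\le W$. Connectivity is detected by geometric fixed points, so $\widetilde EW\wedge Z_m$ is $(2m+c)$-connective. For fixed $j$ and large $m$, the Adams and Thom isomorphisms then give natural isomorphisms
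$$\pi_j^W(Z_m)\cong\pi_j^W(EW_+\wedge Z_m)\cong H^W_{j-\dim W}(Z).$$

Hence $\Phi^Kf$ vanishes on Borel homology, and so on Borel cohomology. This says that $h^K(Df)=0$. ∎

**Lemma 6.2.** *An invisible map $f:X\to Y$ with $X$ finite and $Y$ good is zero.*

*Proof.* Suppose $f\neq0$. Consider the families $\mathcal F$ of subgroups for which $X\to Y\to\widetilde E\mathcal F\wedge Y$ is nonzero. The empty family is one. By compactness of $X$, the union of a chain of such families is another. Choose a maximal one, $\mathcal F$. It does not contain all subgroups, so there is a minimal subgroup $K\notin\mathcal F$. Let $\mathcal F'$ consist of $\mathcal F$ and the conjugates of $K$.

By maximality, $X\to\widetilde E\mathcal F\wedge Y$ lifts to a nonzero map $X\to E\mathcal F'_+\wedge\widetilde E\mathcal F\wedge Y$. Put $\overline W=N_G(K)/K$. For the adjacent families $\mathcal F\subset\mathcal F'$, the functor $\Phi^K$ gives an isomorphism [LMS, Chapter V]
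$$[X,E\mathcal F'_+\wedge\widetilde E\mathcal F\wedge Y]^G\cong[\Phi^KX,E\overline W_+\wedge\Phi^KY]^{\overline W}.$$
Restriction of the right side to the finite-index subgroup $W_K$ is injective, because the target spectrum is free and rational. We obtain a nonzero lift of $\Phi^Kf$ to $(EW_K)_+\wedge\Phi^KY$. By Lemma 4.1, $h^K(f)\ne0$, a contradiction. ∎

We next show that there are enough good spectra, by reducing to tori.

**Lemma 6.3.** *Invisible maps are preserved by:*

1. *smashing with a virtual representation sphere;*
2. *inflation along a surjection $N\to T$ onto a torus;*
3. *induction from a subgroup $N\le G$.*

*Proof.* Part (1) follows from (R2).

For (2), the surjection $\mathfrak n\to\mathfrak t$ of $N$-representations remains surjective on invariants. So the identity component of the center of $N$ surjects onto $T$. If $K\le N$ has image $\overline K$ in $T$, it follows that $\rho:W_K\to T/\overline K$ is surjective. Since $\Phi^K\operatorname{inf}Z=\rho^*\Phi^{\overline K}Z$, the claim follows from (R3).

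For (3), fix $K\le G$ and put $W=W_K$. Every tangent space of the compact manifold $(G/N)^K$ is a quotient of $\mathfrak g^K$. So this manifold is a finite union of open $W$-orbits. This gives a natural decomposition
$$\Phi^K(G_+\wedge_NZ)\simeq\bigvee_{gN}W_+\wedge_{H_g}\Phi^K({}^gZ),$$
indexed by orbit representatives. Here $H_g\le W$ is the stabilizer of $gN$. Its identity component $H_g^0$ is the identity component of the Weyl group of $K$ in $gNg^{-1}$.

For $H\le W$, the Wirthmüller isomorphism gives
$$h_W(W_+\wedge_HZ')\cong\pi_*^H(b\wedge S^{\mathfrak w/\mathfrak h}\wedge Z').$$
By restriction and (R2), this embeds naturally in a shift of $h_{H^0}(Z')$. Indeed, for finite $Z'$ this is restriction to a finite-index subgroup in rational Borel cohomology, and the general case follows by filtered colimits. So $h^K(G_+\wedge_NZ)$ embeds naturally in a sum of shifts of the groups $h^{g^{-1}Kg}(Z)$, formed for the group $N$. This proves (3). ∎

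**Lemma 6.4.** *Let $T$ be a torus and $Y$ a finite $T$-spectrum. There is a map $Y\to J$, injective on every $h^K$, such that $\operatorname{Ext}^i_{R_T}(\mathbb Q,h_TJ)=0$ for $i>0$.*

*Proof.* *Step 1: the set $\mathcal K=\{K:\Gamma h^KY\ne0\}$ is finite.* The spectrum $Y$ is a retract of $S^{-V}\wedge\Sigma^\infty B$ for some finite based $T$-complex $B$. Given $K$, let $K'$ be the intersection of the isotropy groups of $B$ that contain $K$. Then $B^K=B^{K'}$, so by (R3)
$$h^K(\Sigma^\infty B)=R_{T/K}\otimes_{R_{T/K'}}h^{K'}(\Sigma^\infty B).$$
If $\dim K'>\dim K$, then $R_{T/K}$ is a polynomial ring over $R_{T/K'}$ on at least one variable, and $\Gamma$ of this module is zero. So every $K\in\mathcal K$ has finite index in one of finitely many groups $K'$. There are finitely many such $K$.

*Step 2: construction of $J$.* For $K\in\mathcal K$, choose a finite wedge $J_K$ of suspensions of $E(T/K)_+$ such that $h_{T/K}(J_K)$ is an injective hull of $\Gamma h^KY$. Extend the inclusion to a map $h^KY\to h_{T/K}(J_K)$. By Lemma 4.1 it is realized by a map $\Phi^KY\to J_K$. These maps give
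$$Y\to J=\bigvee_{K\in\mathcal K}E_K\wedge\operatorname{inf}J_K,$$
which is injective on $\Gamma h^KY$ for every $K\le T$.

The summand of $h_TJ$ with $K=1$, if present, is injective. On each other summand, the Euler class of a character nontrivial on $K$ acts invertibly. This class acts by zero on $\mathbb Q$, so the required Ext groups vanish.

*Step 3: injectivity.* Suppose that $h^LY\to h^LJ$ has nonzero kernel. Choose a nonzero homogeneous element $x$ of the kernel whose annihilator is a prime ideal $\mathfrak p\subset R_{T/L}$. The characters of $T/L$ with Euler class in $\mathfrak p$ form a group, so they are the characters of $T/K$ for some $K\supseteq L$.

Let $\mathcal E$ be the multiplicative set generated by the Euler classes of the remaining characters of $T/L$. It is disjoint from $\mathfrak p$. By (R2), smashing with $E_{K/L}$ inverts $\mathcal E$. Together with (R3), this gives the natural localization isomorphism
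$$\mathcal E^{-1}h^LZ\cong\mathcal E^{-1}R_{T/L}\otimes_{R_{T/K}}h^KZ.$$

The image of $x$ in $\mathcal E^{-1}h^LY$ is nonzero and is annihilated by the augmentation ideal of $R_{T/K}$. By flatness it lies in $\mathcal E^{-1}R_{T/L}\otimes_{R_{T/K}}\Gamma h^KY$. By Step 2 and flatness, this module injects into $\mathcal E^{-1}h^LJ$. This contradicts the choice of $x$. ∎

**Lemma 6.5.** *Every $G$-spectrum $Y$ admits a map to a good $G$-spectrum that is injective on every $h^K$.*

*Proof.* First let $Y$ be finite, and fix $L\le G$. We construct an invisible map $F\to Y$ with the following property:

(∗) If $F\to Y\to Y'$ is null, then $Y\to Y'$ induces zero on $\operatorname{Ext}^i_{R_{W_L}}(\mathbb Q,h^L(-))$ for all $i>0$.

Let $T$ be a maximal torus of $W_L$, and let $N\subset N_G(L)$ be its preimage. Apply Lemma 6.4 to the finite $T$-spectrum $\Phi^LY$. We get a cofiber sequence
$$F_T\to\Phi^LY\to J$$
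whose first map is invisible.

By compactness, the $N$-map $\operatorname{inf}\Phi^LY\to E_L\wedge Y$ factors through $S^U\wedge Y$ for some $U$ with $U^L=0$. This gives an $N$-map $S^{-U}\wedge\operatorname{inf}\Phi^LY\to Y$ that induces the identity on $\Phi^L$. Precomposing with the map from $F_T$ and taking the adjoint, we obtain
$$F=G_+\wedge_N(S^{-U}\wedge\operatorname{inf}F_T)\to Y.$$
This map is invisible by Lemma 6.3.

If $F\to Y\to Y'$ is null, then so is $F_T\to\Phi^LY'$. Hence the $T$-map $\Phi^LY\to\Phi^LY'$ factors through $J$. Since $R_T$ is finite and free over $R_{W_L}$, for $i>0$ we have
$$\operatorname{Ext}^i_{R_{W_L}}(\mathbb Q,h_TJ)\cong\operatorname{Ext}^i_{R_T}(R_T\otimes_{R_{W_L}}\mathbb Q,\,h_TJ)=0.$$
The vanishing holds because $R_T\otimes_{R_{W_L}}\mathbb Q$ has finite length. By (R3), $h^L$ is a natural $R_{W_L}$-linear retract of $h_T\Phi^L$. This proves (∗).

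Now let $Y$ be arbitrary. For every map $Y_\alpha\to Y$ from a finite spectrum, up to isomorphism, and every $L$, form $F\to Y_\alpha\to Y$ as above. Let $Y^+$ be the cofiber of the wedge of all these maps. The wedge is invisible, so $Y\to Y^+$ is injective on every $h^K$.

The functors $\operatorname{Ext}^i_{R_{W_L}}(\mathbb Q,h^L(-))$ commute with filtered colimits, by the Koszul resolution of $\mathbb Q$. So every class comes from some $Y_\alpha$. By (∗), $Y\to Y^+$ induces zero on these functors for $i>0$. The colimit of $Y\to Y^+\to Y^{++}\to\cdots$ is the required good spectrum. ∎

*Proof of Theorem B(1).* By duality and Lemma 6.1, it suffices to show that a composite of invisible maps
$$X_{r+1}\to X_r\to\dots\to X_0$$
between finite spectra is zero.

Put $Y_0=X_0$. Lemma 6.5 gives cofiber sequences $Y_j\to J_j\to Y_{j+1}$, with $J_j$ good, that induce short exact sequences on every $h^K$. The ring $R_{W_K}$ has global dimension $\operatorname{rank}W_K\le r$. Dimension shifting therefore gives
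$$\operatorname{Ext}^i_{R_{W_K}}(\mathbb Q,h^KY_r)\cong\operatorname{Ext}^{i+r}_{R_{W_K}}(\mathbb Q,h^KY_0)=0\qquad(i>0).$$
So $Y_r$ is good.

Suppose that $j<r$ and that $X_j\to X_0$ has been lifted to $\Sigma^{-j}Y_j$. The composite
$$X_{j+1}\to X_j\to\Sigma^{-j}Y_j\to\Sigma^{-j}J_j$$
is invisible, so it is zero by Lemma 6.2. Hence $X_{j+1}\to X_0$ lifts to $\Sigma^{-j-1}Y_{j+1}$. By induction, $X_r\to X_0$ lifts to the good spectrum $\Sigma^{-r}Y_r$. By Lemma 6.2 again, this lift vanishes on $X_{r+1}$. ∎

## 7. Proof of Corollary C

Take a ghost $f:X\to X$ with $f^2\ne0$, from Theorem A or, in the rational case, from Theorem B(2). Let $Z_i$ be the cofiber of $f^i$, and write $\underline\pi$ for the homotopy module. For $i=1,2$ there are short exact sequences
$$0\to\underline\pi X\to\underline\pi Z_i\to\underline\pi\Sigma X\to0.$$
The octahedral axiom gives a map $Z_1\to Z_2$ compatible with $f$ on $X$ and with the identity on $\Sigma X$. The induced map of modules kills $\underline\pi X$, so it defines a section of $\underline\pi Z_2\to\underline\pi\Sigma X$. Hence
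$$\underline\pi Z_2\cong\underline\pi(X\vee\Sigma X).$$

The groups $[X,X]^G$ and $[X,\Sigma X]^G$ are finitely generated, because $X$ is finite free. They have finite length, since they are either annihilated by $p^2$ or finite-dimensional over $\mathbb Q$. In the exact sequence
$$[X,X]^G\xrightarrow{f^2_*}[X,X]^G\to[X,Z_2]^G\to[X,\Sigma X]^G,$$
the first map is nonzero. So $[X,Z_2]^G$ has strictly smaller length than $[X,X\vee\Sigma X]^G$, and $Z_2\not\simeq X\vee\Sigma X$.

A map realizing the isomorphism of homotopy modules, even just in integer degrees, would be an equivalence. So neither functor is full. ∎

## References

[B] A. M. Bohmann, *The equivariant generating hypothesis*, Algebr. Geom. Topol. 10 (2010); arXiv:0906.2740.

[C] G. Carlsson, *Equivariant stable homotopy and Segal's Burnside ring conjecture*, Ann. of Math. 120 (1984).

[F] P. Freyd, *Stable homotopy*, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966.

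[G1] J. P. C. Greenlees, *Rational torus-equivariant stable homotopy II: algebra of the standard model*, arXiv:1108.4868.

[G2] J. P. C. Greenlees, *Rational equivariant cohomology theories with toral support*, arXiv:1501.03425.

[GM1] J. P. C. Greenlees and J. P. May, *Generalized Tate cohomology*, Mem. Amer. Math. Soc. 113 (1995).

[GM2] J. P. C. Greenlees and J. P. May, *Completions in algebra and topology*, Handbook of Algebraic Topology, North-Holland, 1995.

[GS] J. P. C. Greenlees and B. Shipley, *An algebraic model for free rational G-spectra for connected compact Lie groups G*, arXiv:0906.5575.

[I] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978).

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, Springer, 1986.

[MSXZ] S. Ma, X. D. Shi, Z. Xu and S. Zhang, *Equivariant generating hypotheses for finite groups*, arXiv:2609.24390 (2026).

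[R] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
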